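\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{assB}{Assumption B}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title[A Short Proof of Large Deviations for Weighted Sums]{A Short Proof of Large Deviations for Weighted Sums of Stretched Exponential Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gantert, Ramanan and Rembart found the logarithmic asymptotics of the upper tail of a weighted sum of i.i.d.\ stretched exponential random variables. We give a short proof of their theorem in its full generality, with real-valued summands and slowly varying factors in the tail. Jensen's inequality removes the weights, and a single application of dominated convergence handles the truncated moment generating function. There is no remainder term to estimate. As examples, we show that a finite mean can replace the assumption of moments of all orders, and we treat weights that decay like a power.
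\end{abstract}

\maketitle

\section{Introduction}

Consider i.i.d.\ real random variables $X_1,X_2,\ldots$ with mean $m$, and a level $x>m$. If $X_1$ has a finite exponential moment, then by Cram\'er's theorem the average of the first $n$ variables exceeds $x$ with a probability that is exponentially small in $n$. If instead $\PP(X_1\ge t)$ behaves like $\exp(-t^r)$ with $0<r<1$, it is cheaper for one summand to supply the whole excess $n(x-m)$, and
\[
\log \PP(X_1+\cdots+X_n\ge nx)\sim -(x-m)^r n^r .
\]
This is due to A.~V.~Nagaev \cite{Nag69}. See \cite{Nag79,Leh17} for other classes of tails and \cite{GPT26} for random vectors. Weighted sums were studied by Kiesel and Stadtm\"uller \cite{KS00} for light tails, and by Gantert, Ramanan and Rembart \cite{GRR14} for stretched exponential tails. The purpose of this note is to give a simpler proof of the main theorem of \cite{GRR14}. Beyond elementary probability, it uses only Potter's bound for slowly varying functions.

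Section \ref{sec-known} reviews the earlier proofs and explains what is changed here. The theorem is stated in Section \ref{sec-main} and proved in Section \ref{sec-proof}. Section \ref{sec-ex} gives two examples outside its hypotheses to which the proof still applies.

\section{The Truncation Method}\label{sec-known}

The usual route to the upper bound goes back at least to Fuk and S.~V.~Nagaev \cite{FN71,Nag79}. One discards the event that some summand exceeds a level $T$, and applies the exponential Chebyshev inequality, with a small parameter $\lambda$, to the truncated summands. The work lies in estimating their moment generating functions.

In \cite{GRR14} these are expanded, for each weight, to an order $k$ with $r<k/(k+1)$. The remainder is then split in two and estimated by H\"older's inequality, integration by parts and a change of variables. Aurzada \cite{Aur20} allows infinitely many weights, for non-negative summands with $\log\PP(X_1>t)\sim-\kappa t^r$. He linearizes the exponential below a second cutoff, which depends on the weight, and then estimates and sums the contributions above these cutoffs.

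Shorter arguments are known for equal weights. Brosset, Klein, Lagnoux and Petit \cite[Section 5]{BKLP20} treat the same pure power case, using an intermediate cutoff and a convexity argument above it. Bakhshizadeh, Maleki and de la Pe\~na \cite{BMP20} expand to second order and control the remainder by a tail integral or by dominated convergence. For a related problem, Janssen and Zwart \cite{JZ24} write the moment generating function of $\min\{X_1,T\}$ as a tail integral, which they split at $1/\lambda$ and estimate using a second moment and concavity of the negative log-tail.

The proof below is closest to \cite{BMP20} and \cite{JZ24}. The truncation, the choice of $\lambda$ and the tail integral are all found in these works, and the lower bound is the classical one-jump argument, as in \cite{GRR14}. We make two changes.
\begin{enumerate}
\item The weights are divided by the largest one and then removed by Jensen's inequality. Only one moment generating function remains, and it involves no weight.
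\item We do not expand this function. Its difference quotient at $0$ is exactly a tail integral, which converges to $m$ by dominated convergence. For deviations of order $n$, this limit is all that is needed.
\end{enumerate}
As a result the proof needs no Taylor remainder, no second cutoff growing with $n$, and no concavity of the log-tail. The finer estimates of \cite{BKLP20,BMP20,JZ24} also give results for smaller deviations, or explicit non-asymptotic bounds, which we do not pursue.

\section{Main Result}\label{sec-main}

Given non-negative weights $a_1(n),\ldots,a_n(n)$, put
\[
\bar S_n:=\sum_{j=1}^n a_j(n)X_j,\qquad a_{\max}(n):=\max_{1\le j\le n}a_j(n).
\]
The condition on the weights, and its name, are those of \cite{GRR14}.

\begin{assB}
There are real numbers $s_1\neq0$ and $s$ such that, as $n\to\infty$,
\[
\sum_{j=1}^n a_j(n)\to s_1\qquad\text{and}\qquad n\,a_{\max}(n)\to s .
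\]
\end{assB}

Since the weights are non-negative, this forces $s\ge s_1>0$. As usual, $\ell:(0,\infty)\to(0,\infty)$ is called \emph{slowly varying} if it is measurable and $\ell(at)/\ell(t)\to1$ as $t\to\infty$, for each $a>0$.

\begin{thm}[{\cite[Theorem 1]{GRR14}}]\label{main}
Let $X_1,X_2,\ldots$ be i.i.d.\ real random variables with finite moments of all orders and mean $m$. Assume that, for some $r\in(0,1)$, some slowly varying functions $b,c_1,c_2$ and all sufficiently large $t$,
\begin{equation}\label{tail}
c_1(t)\,e^{-b(t)t^r}\le \PP(X_1\ge t)\le c_2(t)\,e^{-b(t)t^r}.
\end{equation}
If the weights are non-negative and satisfy Assumption B, then for every $x>s_1m$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\log\PP(\bar S_n\ge x)}{b(n)n^r}=-\Big(\frac{x-s_1m}{s}\Big)^r .
\end{equation}
\end{thm}

\begin{rem}
As in \cite{GRR14}, the two halves are proved separately. The lower bound in \eqref{limit} needs only the first inequality in \eqref{tail}, and the upper bound only the second.
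\end{rem}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

Write $X:=X_1$, $h(t):=b(t)t^r$ and $u\wedge v:=\min\{u,v\}$. Fix $x>s_1m$. For large $n$, define
\[
w_j:=\frac{a_j(n)}{a_{\max}(n)}\in[0,1],\qquad
W_n:=\sum_{j=1}^n w_j\le n,\qquad
T_n:=\frac{x-m\sum_{j=1}^n a_j(n)}{a_{\max}(n)} .
\]
Then
\[
p_n:=\PP(\bar S_n\ge x)=\PP\Big(\sum_{j=1}^n w_j(X_j-m)\ge T_n\Big).
\]
By Assumption B, $T_n/n\to(x-s_1m)/s>0$. In particular,
\begin{equation}\label{scales}
T_n\to\infty,\qquad W_n=O(T_n),\qquad \log n=O(\log T_n).
\end{equation}
By Lemma \ref{sv}(ii) below, $h(T_n)\sim((x-s_1m)/s)^r\,b(n)n^r$. It therefore suffices to prove
\begin{equation}\label{goal}
\log p_n\sim-h(T_n).
\end{equation}

\subsection{Properties of Slowly Varying Functions}

Potter's bound \cite[Theorem 1.5.6(i)]{BGT87} states that if $\ell$ is slowly varying, $A>1$ and $\delta>0$, then there is $t_0$ such that
\begin{equation}\label{potter}
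\ell(u)/\ell(t)\le A\max\{(u/t)^\delta,(t/u)^\delta\}\qquad\text{for all }t,u\ge t_0 .
\end{equation}

\begin{lem}\label{sv}
The function $h$ has the following properties.
\begin{enumerate}
\item[(i)] As $t\to\infty$, $h(t)=o(t)$, while $\log t$, $\log c_1(t)$ and $\log c_2(t)$ are $o(h(t))$.
\item[(ii)] If $t_n\to\infty$ and $u_n/t_n\to c\in(0,\infty)$, then $h(u_n)/h(t_n)\to c^r$.
\item[(iii)] For each $\theta\in(0,1)$ there is $t_0$ such that $\theta\,h(T)/T\le h(t)/t$ whenever $t_0\le t\le T$.
\end{enumerate}
\end{lem}

\begin{proof}
Fixing either argument in \eqref{potter} shows that $\log\ell(t)=o(\log t)$. Thus $h(t)=t^{r+o(1)}$ and $\log c_i(t)=o(\log t)$, which gives (i). For (ii), apply \eqref{potter} to $b(u_n)/b(t_n)$ and to its reciprocal, and let $A\downarrow1$ and $\delta\downarrow0$. Part (iii) is \eqref{potter} with $\ell=b$, $u=T$, $A=1/\theta$ and $\delta=1-r$.
\end{proof}

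\subsection{The Lower Bound}\label{sec-lower}

Choose an index $i$ with $w_i=1$, and put $R_n:=\sum_{j\ne i}w_j(X_j-m)$ and $\rho_n:=\EE|R_n|$. Since $\rho_n^2\le\EE[R_n^2]\le W_n\operatorname{Var}X$, we have $\rho_n=o(T_n)$. By Markov's inequality, $\PP(R_n\ge-2\rho_n)\ge1/2$. As $X_i$ and $R_n$ are independent,
\[
p_n\ge\tfrac12\,\PP(X\ge T_n+m+2\rho_n)\ge e^{-(1+o(1))h(T_n)},
\]
where the last step uses \eqref{tail} and Lemma \ref{sv}(i) and (ii).

\subsection{The Upper Bound}\label{sec-upper}

We need one fact about a single random variable.

\begin{prop}\label{key}
Fix $\theta\in(0,1)$ and let $\lambda=\lambda(T):=\theta^3h(T)/T$. Then
\[
\lim_{T\to\infty}\frac{\EE[e^{\lambda(X\wedge T)}]-1}{\lambda}=m .
\]
\end{prop}

We first deduce the upper bound. Take $T=T_n$ and $\lambda=\lambda(T_n)$. Since $z\mapsto z^{w_j}$ is concave, Jensen's inequality, Proposition \ref{key} and the bound $1+u\le e^u$ give
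\[
\prod_{j=1}^n\EE[e^{\lambda w_j(X_j\wedge T)}]
\le\big(\EE[e^{\lambda(X\wedge T)}]\big)^{W_n}
\le e^{\lambda(m+o(1))W_n}
=e^{\lambda mW_n+o(\lambda T)},
\]
because $W_n=O(T)$. If $\bar S_n\ge x$, then either some $X_j$ is at least $T$, or $\sum_j w_j(X_j\wedge T)\ge T+mW_n$. The union bound and the exponential Chebyshev inequality therefore yield
\[
p_n\le n\,\PP(X\ge T)+e^{-\lambda T+o(\lambda T)}
\le e^{-(1+o(1))h(T)}+e^{-(\theta^3+o(1))h(T)} .
\]
Here the first term was bounded using \eqref{tail}, \eqref{scales} and Lemma \ref{sv}(i). Hence $\limsup_n(\log p_n)/h(T_n)\le-\theta^3$. Letting $\theta\uparrow1$ and recalling the lower bound, we obtain \eqref{goal}.

\begin{proof}[Proof of Proposition \ref{key}]
Since $(e^{\lambda z}-1)/\lambda=\int_0^z e^{\lambda t}\,dt$ for all real $z$, Fubini's theorem gives, for $T>0$,
\begin{equation}\label{fubini}
\frac{\EE[e^{\lambda(X\wedge T)}]-1}{\lambda}
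=\int_0^T e^{\lambda t}\,\PP(X\ge t)\,dt-\int_{-\infty}^0 e^{\lambda t}\,\PP(X\le t)\,dt .
\end{equation}
As $T\to\infty$ we have $\lambda\to0$, so the integrands converge pointwise to those in
\[
m=\int_0^\infty\PP(X\ge t)\,dt-\int_{-\infty}^0\PP(X\le t)\,dt .
\]
It remains to dominate them. By \eqref{tail} and Lemma \ref{sv}(i) and (iii), we can fix $t_0\ge1$ so large that, whenever $t_0\le t\le T$,
\[
e^{\lambda t}\,\PP(X\ge t)\le e^{\theta^2h(t)}\,e^{-\theta h(t)}\le t^{-2}.
\]
On $[0,t_0]$ the integrand is at most $e^{t_0}$ once $\lambda\le1$. On $(-\infty,0)$ it is at most $\PP(X\le t)$, which is integrable there because $\EE|X|<\infty$. Dominated convergence proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Example 1: A Heavy Lower Tail}

The summands may have infinite variance.

\begin{thm}
Theorem \ref{main} remains true if its moment assumption is weakened to $\EE|X_1|<\infty$.
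\end{thm}

\begin{proof}
A moment beyond the first was used only to show that $\rho_n=o(T_n)$ in Section \ref{sec-lower}. For $K>0$, split each $X_j$ according to whether $|X_j|\le K$, and centre both parts. This gives
\[
\rho_n\le K\sqrt n+2n\,\EE\big[|X|\mathbf 1_{\{|X|>K\}}\big].
\]
Divide by $n$, let $n\to\infty$ and then $K\to\infty$. It follows that $\rho_n=o(n)=o(T_n)$.
\end{proof}

\subsection{Example 2: Power Weights}

For $\gamma\in(0,1)$, the weights
\begin{equation}\label{power}
a_j(n):=\frac{j^{-\gamma}}{\sum_{i=1}^n i^{-\gamma}},\qquad j=1,\ldots,n,
\end{equation}
violate Assumption B, since $n\,a_{\max}(n)\to\infty$. For non-negative summands and constant $b$, the next result is a case of the main theorem of \cite{Aur20}.

\begin{thm}
Let $X_1,X_2,\ldots$ be as in Theorem \ref{main}, and let the weights be given by \eqref{power}. Then for every $x>m$,
\[
\lim_{n\to\infty}\frac{\log\PP(\bar S_n\ge x)}{b(n^{1-\gamma})\,n^{r(1-\gamma)}}=-\Big(\frac{x-m}{1-\gamma}\Big)^r .
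\]
\end{thm}

\begin{proof}
Sections \ref{sec-lower} and \ref{sec-upper} use Assumption B only through \eqref{scales}. Here $W_n\sim n^{1-\gamma}/(1-\gamma)$ and $T_n=(x-m)W_n$, so \eqref{scales} holds, and hence so does \eqref{goal}. Now apply Lemma \ref{sv}(ii).
\end{proof}

\end{document}
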